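\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lring}{\Lm_{\mathrm{ring}}}
\newcommand{\Laff}{\Lm_{\mathrm{aff}}}
\newcommand{\Lstar}{\Lm_*}
\newcommand{\Lmax}{\Lm_{\max}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dcl}{dcl}

\title[The largest proper reduct of a $p$-adically closed field]{Cell decomposition and the largest proper reduct of a $p$-adically closed field}
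\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider all structures on a $p$-adically closed field $K$ that lie between the semi-affine and the semi-algebraic sets. Among those that do not define multiplication there is a largest one. It is obtained by adding the semi-algebraic relations on the valuation ring $R$ and the quotient $K/R$, and it eliminates quantifiers.

We deduce a description of the definable functions in every such structure, and we determine exactly which structures admit cell decomposition. Only three have definable Skolem functions. We also show that a conjecture of Leenknegt on semibounded sets holds if and only if the value group is $\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a $p$-adically closed field with valuation ring $R$ and value group $\Gamma_K$. The semi-affine language $\Laff$ has symbols for addition, for multiplication by each scalar in $K$, for the relation $\ord x<\ord y$, and for the sets $P_n$ of nonzero $n$-th powers. We call a structure $\M$ on $K$ \emph{intermediate} if every semi-affine set is $\M$-definable and every $\M$-definable set is semi-algebraic. It is \emph{proper} if multiplication is not definable. Parameters from $K$ are always allowed, and structures with the same definable sets are identified.

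Over the reals, Peterzil \cite{pet92,pet93} proved that the semibounded sets form the only structure strictly between the semilinear and the semi-algebraic sets; see also \cite{mpp,ap}. In the $p$-adic case, cell decomposition and quantifier elimination are known for semi-algebraic sets \cite{mac,den86} and for semi-affine sets \cite{liu,leeaff}. Leenknegt \cite{lee} proved both for the semibounded language $\Lstar$, which adds to $\Laff$ a symbol for multiplication restricted to the units of $R$. In \cite{leered} she obtained further intermediate structures by adding ``shadows'' $\{(x,y)\mid \ord y=\ord f(x)\}$, and showed that adding a non-affine rational function already defines multiplication. Whether cell decomposition always holds in such weak structures was asked in \cite{leeweak}.

We extend the results of \cite{lee} from one structure to the whole interval. Call a semi-algebraic set $Z\subseteq K^m\times R^k$ \emph{basic} if $Z+(R^m\times\{0\})=Z$, that is, if it is the preimage of a subset of $(K/R)^m\times R^k$. Let $\Lmax$ be $\Laff$ together with a predicate for each basic set. Our first main result is the following.

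\begin{theorem}\label{thm:max}
The structure $(K,\Lmax)$ eliminates quantifiers, and it is the largest proper intermediate structure. Thus, for every semi-algebraic set $X$, exactly one of the following holds:
\begin{enumerate}
\item $X$ is quantifier-free definable in $\Lmax$;
\item multiplication is definable in $\Laff\cup\{X\}$.
\end{enumerate}
\end{theorem}

Although $\Lmax$ has many more definable sets than $\Lstar$, it has essentially the same definable functions.

\begin{theorem}\label{thm:fun}
Let $\M$ be a proper intermediate structure and $f:D\subseteq K^n\to K$ an $\M$-definable function. There is a finite partition of $D$ into $\M$-definable sets, on each of which
\begin{equation}\label{eq:fun}
f(x)=\ell_0(x)+g(\ell_1(x),\dots,\ell_k(x)),
\end{equation}
where the $\ell_i$ are linear forms and $g:R^k\to K$ is a bounded semi-algebraic function. If $\M$ does not contain $\Lstar$, then $g$ can be taken constant.
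\end{theorem}

Following \cite{leeweak}, an \emph{$\M$-cell} is a set
\[
\{(x,t)\in D\times K\mid \alpha_1(x)\ \square_1\ \ord(t-c(x))\ \square_2\ \alpha_2(x),\ \ t-c(x)\in\lambda P_n\},
\]
where $D\subseteq K^l$, $c:D\to K$ and $\alpha_i:D\to\Gamma_K$ are $\M$-definable, $\lambda\in K$, and each $\square_i$ is `$<$' or no condition. The cell is \emph{strong} if $\alpha_i=\ord a_i$ with $a_i$ $\M$-definable. We say that $\M$ \emph{admits (strong) cell decomposition} if every definable set is a finite disjoint union of (strong) cells. For a family $\Sigma$ of subsets of powers of $\Gamma_K$, let $\Lm(\Sigma)$ denote $\Lm$ with predicates for their preimages under $\ord$.

\begin{theorem}\label{thm:cell}
Let $\M$ be an intermediate structure.
\begin{enumerate}
\item $\M$ admits cell decomposition if and only if it is $\Lring$, $\Laff(\Sigma)$ or $\Lstar(\Sigma)$, where $\Sigma$ is a family of Presburger sets. In the last two cases the language eliminates quantifiers when $\Sigma$ consists of all $\M$-definable subsets of powers of $\Gamma_K$.
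\item $\M$ admits strong cell decomposition if and only if it has definable Skolem functions, if and only if it is one of $\Laff$, $\Lstar$, $\Lring$.
\end{enumerate}
\end{theorem}

The first equivalence in (2) is due to Leenknegt \cite{leeweak}, after Mourgues \cite{mou}; the second is a $p$-adic form of Peterzil's theorem. Example \ref{ex} gives continuum many intermediate structures without cell decomposition, so the question from \cite{leeweak} has a negative answer. We do not attempt to list all structures below $\Lmax$. We use all scalars from $K$, whereas \cite{lee} also allows a subfield of scalars. Remark \ref{rem:F} shows that in that setting the elimination of quantifiers in Theorem \ref{thm:max} persists, but maximality can fail.

Finally, in Section \ref{sec:real} we settle the conjecture from \cite{lee} that semiboundedness is detected by subsets of the plane.

\subsection{Preliminaries}
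We write $|x|\leqslant|y|$ for $\ord x\geqslant\ord y$, use the maximum norm on tuples, and fix a uniformizer $\pi$. We freely use the following standard facts \cite{mac,pr,vdd,svdd}. Extensions of $p$-adically closed fields of the same $p$-rank are elementary. There are semi-algebraic Skolem functions, and definable closure is relative algebraic closure. Finite fibers of a semi-algebraic set have bounded size, and dimension is additive. A semi-algebraic function is smooth outside a set with empty interior, and has finite image if it is locally constant.

Let $\KK\succ K$ be a monster model with value group $\Gamma$; we keep the names of definable sets when passing to $\KK$. An element $x$ is \emph{bounded} if $|x|\leqslant|C|$ for some $C\in K$. The bounded elements form a henselian valuation ring $\OO$, whose maximal ideal $\mm$ consists of the \emph{infinitesimal} elements. Note that $1+\mm\subseteq P_n$ for all $n$. A tuple $c$ is \emph{free} if no nontrivial $K$-linear combination of its entries is bounded. After a $K$-linear change of coordinates, any tuple has the form $(c,b)$ with $c$ free and $b\in R^k$.

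For $p$-adically closed $k$, the Puiseux field $k\langle t\rangle=\bigcup_e k((t^{1/e}))$ is an elementary extension of $k$, with the valuation composed from the $t$-order and that of $k$. It has the automorphisms $t\mapsto t^\eta$ and $\exp(t^\eta D)$, for rational $\eta>0$ and any derivation $D$ of $k$, acting on coefficients.

Write $x\approx y$ if $x$ and $y$ have the same order and lie in the same coset of every $P_n$. Equivalently, $x\in y(1+\pi^qR)$ for all $q\in\N$. Write $t\approx_At'$ if $t-a\approx t'-a$ for all $a\in A$. A set $X\subseteq K^n\times\Gamma_K^l$ is \emph{prepared} by functions $f_1,\dots,f_r$ if, for some $N$, it is a finite union of sets
\begin{equation}\label{eq:prep}
\{(x,\gamma)\mid f_j(x)\in\lambda_jP_N\text{ for all }j,\ \ (\ord f_1(x),\dots,\ord f_r(x),\gamma)\in S\}.
\end{equation}
Here $\lambda_j=0$ is allowed, and $S$ can be taken definable in any intermediate structure that defines $X$ and the $f_j$. The next fact is a standard consequence of Denef's cell decomposition \cite{den84,den86}.

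\begin{fact}\label{fact:denef}
Every semi-algebraic subset of $K^n\times\Gamma_K^l$ is prepared by polynomials, with $S$ Presburger. If $k\supseteq K$ is relatively algebraically closed in $\KK$ and $t\approx_kt'$, then $t$ and $t'$ have the same $\Lring$-type over $k\cup\Gamma$.
\end{fact}

\begin{fact}[\cite{leeaff,lee,leeweak}]\label{fact:lee}
Both $\Laff$ and $\Lstar$ have quantifier elimination, strong cell decomposition and definable Skolem functions. The $\Laff$-definable functions are piecewise affine. The structure $\Lstar$ is generated by $\Laff$ and the bounded semi-algebraic sets, and polynomials on $R^k$ are given by $\Lstar$-terms.
\end{fact}

\begin{lemma}\label{lem:enrich}
Suppose that all $\Lm$-definable subsets of $K^n\times\Gamma_K^l$ are prepared by $\Lm$-terms. Then so are all $\Lm(\Sigma)$-definable sets, with $S$ definable in the structure on the value group generated by $\Sigma$ and the $\Lm$-definable sets. This also holds in $\KK$, for sets and terms over $K$, with arbitrary relations $\Sigma$ on $\Gamma$.
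\end{lemma}
\begin{proof}
Such sets include the atomic ones, and are closed under Boolean operations and quantifiers over the value group. The projection of \eqref{eq:prep} along a field variable has the form $\exists\gamma'\,[(x,\gamma')\in X'\wedge(\gamma',\gamma)\in S]$. Here $X'$ is $\Lm$-definable, hence prepared.
\end{proof}

\subsection{First observations on definable functions}
Let $\M$ be an intermediate structure.

\begin{lemma}\label{lem:choice}
An $\M$-definable set $W\subseteq K^n\times K$ with finite fibers is a finite union of graphs of $\M$-definable functions.
\end{lemma}
\begin{proof}
We may assume that all nonempty fibers have size $q\geqslant2$ and, after subtracting the barycenter, sum zero. Choose $N$ with $P_N\cap R^\times\subseteq1+q\pi R$. The points of a fiber cannot all have the same order and the same $P_N$-coset, as their sum would then be nonzero. Ordering these data lexicographically singles out a proper nonempty part of each fiber. Now use induction on $q$.
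\end{proof}

The next proof uses the comparison of slopes from \cite{mpp}.

\begin{lemma}\label{lem:slopes}
If $\M$ does not contain $\Lstar$, then every $\M$-definable function is piecewise affine.
\end{lemma}
\begin{proof}
Suppose that an $\M$-definable function has nonzero Hessian at a smooth point. Restrict it to a small ball on a suitable line, rescale, and subtract an affine function. This gives an $\M$-definable $f:R\to K$ such that $f(0)=f'(0)=0$, the map $f':R\to R$ is bijective, and
\[|f(a+h)-f(a)-f'(a)h|=|h^2/2|\qquad(a,h\in R).\]
(Over a local field this is Taylor's formula, and the assertion is first order.) Put $g_a(h)=f(a+h)-f(a)$. Then $f'(a)f'(b)=f'(c)$ if and only if $|g_a(g_b(h))-g_c(h)|\leqslant|g_0(h)|$ for all small $h$. Using $g_a+g_b$ instead of the composition defines $f'(a)+f'(b)=f'(c)$. So $\M$ defines the pullback of the ring structure of $R$ under $f'$. Every semi-algebraic subset of $R^n$ is definable in the ring $R$, and $f'$ permutes these sets. Hence $\M$ contains $\Lstar$, a contradiction.

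Thus an $\M$-definable $f:D\subseteq K^n\to K$ is generically locally affine, and so agrees piecewise with finitely many affine functions outside an $\M$-definable set $D'$ with empty interior. The points of $D'$ that lie in an infinite fiber over $K^{n-1}$ project to a set with empty interior. By induction and Lemma \ref{lem:choice}, $D'$ therefore splits into finitely many $\M$-definable pieces, on each of which some coordinate is an $\M$-definable function of the others. Induction on $n$ finishes the proof.
\end{proof}

Let $\M^+$ be the expansion of $\M$ by the relation $\ord z=\ord x+\ord y$.

\begin{lemma}\label{lem:plus}
An $\M^+$-definable set $W\subseteq K^n\times K$ with finite fibers is contained in an $\M$-definable set with finite fibers.
\end{lemma}
\begin{proof}
Let $(x,y)\in W(\KK)$. By compactness it suffices to show that $y$ is algebraic over $x$ in $\M$. If it is not, some $\M$-automorphism $\rho$ fixes $x$ and makes $\rho y$ transcendental over $K(x)$. The set $\rho(W(\KK))$ is definable over $K$ in the field $\KK$ expanded by one relation on $\Gamma$, namely the image of addition under $\rho$. By Fact \ref{fact:denef} and Lemma \ref{lem:enrich} it is prepared by polynomials over $K$. So its fiber over $x$ contains a neighbourhood of $\rho y$, although this fiber is finite.
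\end{proof}

\section{The largest proper reduct}

Let $G$ be the group of maps $1+\delta:\KK\to\KK$, where $\delta$ is $K$-linear, $\delta(\KK)\subseteq\mm$ and $\delta(\OO)=0$. It fixes bounded elements, and it can move a free tuple by any infinitesimal tuple. A semi-algebraic set $X\subseteq K^n$ is \emph{invariant} if $G$ preserves $X(\KK)$. Theorem \ref{thm:max} will follow from Propositions \ref{prop:qe} and \ref{prop:mult}.

\subsection{Elimination of quantifiers}
The next result is close in spirit to the elimination theorem for short exact sequences in \cite{acgz}.

\begin{proposition}\label{prop:qe}
A semi-algebraic set is invariant if and only if it is $\Lmax$-definable, if and only if it is quantifier-free $\Lmax$-definable. The graph of multiplication is not invariant.
\end{proposition}
\begin{proof}
Each $\sigma\in G$ is $K$-linear, satisfies $\sigma x\approx x$, and preserves the basic sets. So it is an $\Lmax$-automorphism, and $\Lmax$-definable sets are invariant. If $0\neq t\in\mm$, some $\sigma\in G$ fixes $t$ and moves $1/t$, so multiplication is not invariant.

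Let $X$ be invariant. By compactness, it suffices to show that $X$ does not separate two tuples with the same quantifier-free type. After a linear change of coordinates these are $(c,b)$ and $(c',b')$, with $c,c'\in\KK^m$ free and $b,b'\in R^k$. Let $Y\subseteq K^m\times R^k$ be a semi-algebraic set containing $(c,b)$, and let $r\in K^\times$. Then $Y+(rR^m\times\{0\})$ is a rescaled basic set, so it contains $(c',b')$. By saturation there is $c''\in c'+\mm^m$ such that $(c'',b')$ has the same $\Lring$-type over $K$ as $(c,b)$. An element of $G$ sends $(c'',b')$ to $(c',b')$.
\end{proof}

\subsection{Recovering multiplication}

\begin{proposition}\label{prop:mult}
If a semi-algebraic set $X\subseteq K^n$ is not invariant, then multiplication is definable in $\M=\Laff\cup\{X\}$.
\end{proposition}

The plan is as follows. Non-invariance yields an $\M^+$-definable family of sets that are thin in a direction at infinity. Curves inside these sets satisfy a linear inequality on their velocities. Combining many such inequalities shows that $1/u$ cannot move while $u,u^2,\dots,u^{E-1}$ stay fixed, for a suitable $E$, and this will define inversion. We keep $X$ and $\M$ fixed throughout.

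\begin{lemma}\label{lem:witness}
After a $K$-linear change of coordinates, there are $m\geqslant1$ and points $(c,b)\in X$, $(c',b)\notin X$ in $K\langle t\rangle^m\times K\langle t\rangle^{n-m}$ such that $|b|\leqslant1$, $|c-c'|\leqslant|t|$, and the entries of $c$ have distinct negative $t$-orders.
\end{lemma}
\begin{proof}
In suitable coordinates we have $(c,b)\in X(\KK)$ and $(c',b)\notin X(\KK)$, with $c\in\KK^m$ free, $b$ bounded and $c-c'$ infinitesimal. Call such a pair a witness. Let $k$ be a maximal subfield of $\OO$ containing $K$. It maps onto $\OO/\mm$ and is relatively algebraically closed in $\KK$, so $k\prec\KK$.

Gaussian elimination gives $c=Ae+b'$, where $b'$ is bounded, $e=(e_1,\dots,e_d)$ satisfies $e_{i+1}/e_i\in\mm$ (with $e_{d+1}=1$), and $A$ is a matrix over $k$ whose rows are independent over $K$. Fix $A$ and $C\in K$ with $|b|,|b'|\leqslant|C|$. For each $r\in k^\times$, the system
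\[|e_{i+1}|\leqslant|re_i|,\quad |b|,|b'|\leqslant|C|,\quad c=Ae+b',\quad|c-c'|\leqslant|r|,\quad(c,b)\in X,\quad(c',b)\notin X\]
is solvable in $\KK$, hence in $k$. So it is solvable in $k\langle t\rangle$ for $r=t$, which gives a witness in $k\langle t\rangle$.

Among these witnesses choose one for which the span $V\subseteq k^m$ of the coefficients of negative powers of $t$ in $c$ has maximal dimension. We may assume $c=\sum_j c^{(j)}t^j$ with $j\in\Z$. Suppose $V\neq k^m$. Since $c$ is free, $V$ is not defined over $K$, so its reduced echelon basis has an entry transcendental over $K$. Hence $DV\not\subseteq V$ for some derivation $D$ of $k$ over $K$. Apply $\tau=\exp(t^{1/m}D)$ to the witness. Let $V_j$ be the span of all $D^ic^{(l)}$ with $i\geqslant0$ and $l\leqslant j$. Then $V_j/V_{j-1}$ is spanned by the $D^ic^{(j)}$ with $i<m$. For $i<m$, the coefficient of $t^{j+i/m}$ in $\tau c$ is $D^ic^{(j)}/i!$ modulo $V_{j-1}$. So the span attached to $\tau c$ contains $V_{-1}\supsetneq V$, a contradiction.

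Thus $V=k^m$, and a $k$-linear change gives the entries of $c$ distinct negative $t$-orders. Consequently $k$ satisfies the following sentence: there is $g\in\mathrm{GL}_n$ such that for all $r\neq0$ there are $c,c',b$ with
\[|c_{i+1}|\leqslant|rc_i|\ \ (c_{m+1}=1),\quad|b|\leqslant1,\quad|c-c'|\leqslant|r|,\quad g(c,b)\in X,\quad g(c',b)\notin X.\]
This sentence also holds in $K$. Choose $g$ over $K$ and take $r=t$ in $K\langle t\rangle$.
\end{proof}

\begin{lemma}\label{lem:thin}
There are $P\in K[x_1,\dots,x_n]$, an index $i_0\leqslant m$, an integer $L$, an $\M^+$-definable family $(Y_\gamma)_{\gamma\in\Gamma_K}$ of subsets of $K^n$, and $x(T)\in K[T^{\pm1}]^n$ with the following properties. The polar parts of $x_1(T),\dots,x_m(T)$ are linearly independent, the other $x_j(T)$ are polynomials, and for all sufficiently small $t\in K^\times$:
\begin{enumerate}
\item $Y_{\ord t}$ contains $x(t)$ and is a union of cosets of $t^LR^n$;
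\item $\partial_{i_0}P(x(t))\neq0$, and $|P(y)|\leqslant|t\,\partial_{i_0}P(x(t))|$ for all $y\in Y_{\ord t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $K\langle t\rangle$, with $c$ as in Lemma \ref{lem:witness}. Let $Y$ be the set of $(y,z)$ such that $|y_j|=|c_j|$ for $j\leqslant m$, $|z|\leqslant1$, and $(y+tR^m)\times\{z\}$ meets both $X$ and its complement. This set is nonempty, and $\M$-definable from $\ord t$ and the $\ord c_j$. Each polynomial $P$ attains its maximal absolute value $\|P\|$ on $Y$, since $Y$ lies in a ball.

We claim that for some $P\in K[y,z]$ and $i_0\leqslant m$ we have $\|\partial_{i_0}P\|\neq0$ and $\|P\|/\|\partial_{i_0}P\|$ is infinitesimal. Suppose not. Then for every $P$ and every partial derivative $\partial^\alpha$ in the variables $y$, there is $C\in K$ with $\|\partial^\alpha P\|\leqslant|C|\,\|P\|$. Let $f_1,\dots,f_r$ be polynomials over $K$ preparing $X$. Choose a maximal set $J$ of indices such that, for some $(y,z)\in Y$, none of the polynomials $f_j(\cdot,z)$ with $j\in J$ is zero. Put $P=\prod_{j\in J}f_j$. Some $\partial^\alpha P$ does not vanish on $Y$, so $\|P\|\neq0$. Take $(y,z)\in Y$ with $|P(y,z)|=\|P\|$. The polynomial $P(y+h,z)/P(y,z)$ in $h$ has bounded coefficients. By Gauss's lemma, so does each $f_j(y+h,z)/f_j(y,z)$ with $j\in J$, and these quotients take values in $1+\mm$ for infinitesimal $h$. By maximality of $J$, the other $f_j(\cdot,z)$ are zero. So membership in $X$ is constant on $(y+tR^m)\times\{z\}$, contrary to $(y,z)\in Y$.

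Now choose $x\in Y$ with $|\partial_{i_0}P(x)|=\|\partial_{i_0}P\|$, and a rational $\eta>0$ with $\|P\|\leqslant|t^\eta\partial_{i_0}P(x)|$. For large $L$, this inequality survives when we replace $Y$ by $Y+t^LR^n$ and $x$ by a sufficiently long truncation. Substituting a power of $t$ for $t$, we may assume that $\eta\geqslant1$ and that all exponents occurring in $x$ and in the parameters of $Y$ are integers. These parameters are then $\M^+$-definable functions of $\ord t$, and (1) and (2) hold for the Puiseux variable $t$. By Macintyre's theorem they hold for all small $t\in P_N$ in $K$, for some $N$. Substitute $t^N$ for $t$.
\end{proof}

We now prove the identity that combines the inequalities. Let $\kappa$ be the order of $\partial_{i_0}P(x(T))$ at $T=0$, and put
\[
\Phi(T,T')=T^{-\kappa}\sum_{j=1}^n\partial_jP(x(T))\,x_j(T')=\sum_d T^df_d(T'/T),\qquad f_d\in K[z^{\pm1}].
\]
The coefficient of $T^0$ in $\Phi$ is a linear combination of the $x_j(T')$ in which $x_{i_0}$ occurs, so it has a pole. Hence we can fix $d<0$ such that $z^d$ occurs in $f_d$. Fix an integer $E\geqslant3$ that is at least the number of monomials of $f_d$.

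Let $\mathcal A=K[U^{\pm1},\Theta^{\pm1}]$ and $\mathcal A_0=K[U^{\pm1},\Theta]$. In $\mathcal A\otimes_K\mathcal A$, write $f_\ell=f\otimes1$ and $f_r=1\otimes f$. Grade this ring by total degree in $\Theta_\ell,\Theta_r$, and complete it for this grading. Let $\mathcal N$ be the $K[U_\ell^{\pm1}][[\Theta_\ell]]$-submodule generated by the elements of degree at least $E$ and the elements
\[\Phi(T_\ell,T_r),\qquad T=\zeta\Theta^Eh,\quad\zeta\in\Q^\times,\quad h\in1+\Theta\mathcal A_0.\]

\begin{lemma}\label{lem:identity}
We have $(U_r-U_\ell)^E\,U_r^{-1}\in\mathcal N$.
\end{lemma}
\begin{proof}
Put $z=(\Theta_r/\Theta_\ell)^E$. Varying $\zeta$ separates the homogeneous parts of $\Phi$. After multiplying by $h_\ell^{-d}$ we get $\Theta_\ell^{Ed}f_d(zh_r/h_\ell)\in\mathcal N$. Take $h=\prod_{j=1}^k(1+s_j\mu_j)$, with $k\geqslant1$, $s_j\in\Q$ and $\mu_j\in\Theta\mathcal A_0$. Modulo degree $\geqslant E$ the result is a polynomial in the $s_j$, so its coefficients lie in $\mathcal N$. With $\partial=z\,d/dz$, the coefficient of $s_1\cdots s_k$ gives
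\[\Theta_\ell^{Ed}\,(\partial^kf_d)(z)\prod_{j=1}^k(\mu_{j,r}-\mu_{j,\ell})\in\mathcal N.\]
Apply the identity $(U\mu)_r-(U\mu)_\ell-U_\ell(\mu_r-\mu_\ell)=(U_r-U_\ell)\mu_r$ in each factor. This shows that $\Theta_\ell^{Ed}(\partial^kf_d)(z)(U_r-U_\ell)^k\mu_r\in\mathcal N$ for all $\mu\in\Theta^k\mathcal A_0$. Powers of $U_r$ can be absorbed into $\mu_r$, so
\[\Theta_\ell^{Ed}\,(\partial^kf_d)(z)\,(U_r-U_\ell)^E\mu_r\in\mathcal N\qquad(1\leqslant k\leqslant E,\ \mu\in\Theta^E\mathcal A_0).\]
Since $d\neq0$, the monomial $z^d$ is a linear combination of $\partial f_d,\dots,\partial^Ef_d$. Therefore $\Theta_r^{Ed}(U_r-U_\ell)^E\mu_r\in\mathcal N$. As $d<0$, we may take $\mu=\Theta^{-Ed}U^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Write the element of Lemma \ref{lem:identity} using finitely many $T_a=\zeta_a\Theta^Eh_a$, and truncate all series at a high power of $\Theta$. We obtain an identity in $\mathcal A\otimes_K\mathcal A$,
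\begin{equation}\label{eq:id}
(U_r-U_\ell)^EU_r^{-1}=\sum_a\sum_{j=1}^n\big(g_a\,\partial_jP(\xi_a)\big)_\ell\,(\xi_{a,j})_r+\omega .
\end{equation}
Here $g_a\in\Theta^{-E\kappa}\mathcal A_0$, the element $\omega$ has degree at least $E$, and $\xi_a\in\mathcal A^n$ agrees with $x(T_a)$ up to terms of $\Theta$-order greater than $EL$. Let $\Omega$ be a finite set of monomials $\Theta^iU^j$ containing $U^{-1},1,U,\dots,U^{E-1}$, the monomials of the $\xi_{a,j}$, and the right-hand monomials of $\omega$. We view $w\in K^\Omega$ as a linear form on the span of $\Omega$. Fix $N\geqslant1$ with $N+i>EL$ for all $\Theta^iU^j\in\Omega$.

Let $\theta\in K^\times$. Call $w$ \emph{$\theta$-admissible} if
\[|w(\Theta^iU^j)|\leqslant|\theta|^{i-1}\ \text{ on }\Omega,\qquad w(\xi_a)\in Y_{\ord(\zeta_a\theta^E)}\ \text{ for all }a.\]
Call $w$ \emph{$\theta$-mobile} if there are $w_1,\dots,w_N\in K^\Omega$ such that $w(s)=w+sw_1+\dots+s^Nw_N$ is $\theta$-admissible for $s=0,1,\dots,N\deg P$, and
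\[w_1(U^{-1})=\theta,\qquad w_1(1)=w_1(U)=\dots=w_1(U^{E-1})=0.\]
Both conditions are $\M^+$-definable in $(w,\theta)$. Let $W$ be the set of $(v_0,\dots,v_{E-1};v_{-1})$ such that, for all sufficiently small $\theta$, some $w$ with $w(U^j)=v_j$ $(-1\leqslant j<E)$ is $\theta$-admissible but not $\theta$-mobile. This set is $\M^+$-definable.

\smallskip\noindent\emph{Step 1: $W$ contains $(1,u,\dots,u^{E-1};1/u)$ for every $u\in K^\times$.}
Fix $u$, and let $w$ be evaluation at $(u,\theta)$. For small $\theta$ it is $\theta$-admissible by Lemma \ref{lem:thin}(1). Suppose that it is $\theta$-mobile. The constants implicit in $O(\cdot)$ below lie in $K$ and do not depend on $\theta$ or the $w_i$. Lagrange interpolation in $s$ gives $w_1(\Theta^iU^j)=O(\theta^{i-1})$. Interpolating the polynomial $s\mapsto P(w(s)(\xi_a))$ and using Lemma \ref{lem:thin}(2) gives
\[\sum_j\partial_jP(\xi_a(u,\theta))\,w_1(\xi_{a,j})=O(\theta^{E+E\kappa}).\]
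Apply $f\otimes g\mapsto f(u,\theta)w_1(g)$ to \eqref{eq:id}. The left side becomes $(-u)^E\theta$, and the right side is $O(\theta^{E-1})$. As $E\geqslant3$, this is impossible for small $\theta$.

\smallskip\noindent\emph{Step 2: $W$ has finite fibers over $K^E$.}
Otherwise there are $k\succ K$ and a point of $W(k)$ with $v_0,\dots,v_{E-1}\in K$ and $v_{-1}\notin K$. Choose a derivation $D$ of $k$ over $K$ with $Dv_{-1}=1$. In the Puiseux field $k\langle\theta\rangle$ there is a $w$ with $w(U^j)=v_j$ that is $\theta$-admissible but not $\theta$-mobile. For $s\in\Z$ the automorphism $\tau_s=\exp(s\theta D)$ fixes $K$ and $\theta$, so $\tau_sw$ is $\theta$-admissible. Put $w_l=\theta^lD^lw/l!$. The coordinate of $w(s)-\tau_sw$ at $\Theta^iU^j$ has $\theta$-order at least $N+i>EL$. By Lemma \ref{lem:thin}(1), $w(s)$ is $\theta$-admissible too. Since $w_1(U^j)=\theta Dv_j$, it follows that $w$ is $\theta$-mobile, a contradiction.

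\smallskip\noindent\emph{Step 3: conclusion.}
By Lemmas \ref{lem:plus} and \ref{lem:choice}, there are finitely many $\M$-definable functions $\varphi_i$ such that each $u\in K^\times$ satisfies $1/u=\varphi_i(1,u,\dots,u^{E-1})$ for some $i$. They cannot all be piecewise affine, so $\M$ contains $\Lstar$ by Lemma \ref{lem:slopes}. The set of $u\in R$ for which a given $i$ works is bounded and semi-algebraic, hence $\M$-definable. So $\M$ defines inversion on $R\setminus\{0\}$. It then defines the injection $K\to R^2$ that sends $x\in R$ to $(x,0)$ and $x\notin R$ to $(1/x,1)$. The image of the graph of multiplication under this injection is a bounded semi-algebraic set, so multiplication is $\M$-definable.
\end{proof}

This completes the proof of Theorem \ref{thm:max}.

\begin{remark}\label{rem:F}
Suppose that only scalars from a subfield $F\subseteq K$ are allowed. The proof of Proposition \ref{prop:qe} still gives quantifier elimination for the resulting language $\Lmax^F$. One defines $\OO$ and $\mm$ using $F$ in place of $K$, takes $\delta$ to be $F$-linear and zero on $K+\OO$, lets `free' mean $F$-independent modulo $K+\OO$, and allows translations by $K$ in coordinate changes.

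Maximality, however, can fail. Let $K=\Q_p$, $F=\Q$ and $\lambda\in K\setminus\Q$ with $\lambda^2\in\Q$. The set
\[X=\{(x,y,u)\mid u\in R\setminus\{0\},\ x-1/u\in R,\ y+\lambda x=2\lambda/u\}\]
is not invariant, since $y-\lambda x$ is bounded on it. But it is preserved by $1+\delta$ whenever $\delta:\KK/\OO\to\mm$ is $\Q$-linear and $\delta(\lambda x)=-\lambda\delta(x)$. So $\Laff^{\Q}\cup\{X\}$ does not define multiplication.
\end{remark}

\section{Characterization of definable functions}

Let $\M$ be a proper intermediate structure. Put $\M_0=\Lstar$ if $\M$ contains $\Lstar$, and $\M_0=\Laff$ otherwise.

\begin{proposition}\label{prop:dcl}
Let $c\in\KK^m$ be free and $b$ bounded, and let $k$ be the relative algebraic closure of $K(b)$ in $\KK$. If $\M_0=\Laff$, then $\dcl_\M(c,b)$ is the $K$-span of $1,c,b$. If $\M_0=\Lstar$, it is $Kc_1+\dots+Kc_m+(k\cap\OO)$.
\end{proposition}
\begin{proof}
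The first case is Lemma \ref{lem:slopes}. In the second case, the elements of $k\cap\OO$ are values of bounded semi-algebraic functions at $b$, so they lie in $\dcl_\M(b)$.

Conversely, let $y\in\dcl_\M(c,b)$. By Proposition \ref{prop:mult}, $G$ acts by $\M$-automorphisms. So $(c,y)$ is not free, and $y=\lambda\cdot c+\beta$ with $\lambda\in K^m$ and $\beta\in\OO$. Write $\beta=g(c,b)$ with $g$ $\M$-definable. As $G$ fixes $b$ and $\beta$, the function $g(\cdot,b)$ is constant on $c+\mm^m$. The values that this function takes at points where it is locally constant form a finite set, semi-algebraic over $K(b)$. Hence $\beta\in k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
By Proposition \ref{prop:dcl}, at each point of $D(\KK)$ the function $f$ agrees with a function of the form \eqref{eq:fun}, with $g$ constant if $\M_0=\Laff$. These functions are $\M_0$-definable. By compactness, finitely many of them suffice.
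\end{proof}

\section{Cell decomposition}

\begin{lemma}\label{lem:crit}
An intermediate structure $\M$ admits cell decomposition if and only if, for every finite tuple $x$ in $\KK$ and $A=\dcl_\M(x)$, the relation $t\approx_At'$ implies that $t$ and $t'$ have the same $\M$-type over $x$.
\end{lemma}
\begin{proof}
Necessity is clear from the form of a cell. Conversely, let $X\subseteq K^{n+1}$ be $\M$-definable. By compactness there are $N$ and $\M$-definable functions $c_1,\dots,c_r$ such that membership of $(x,t)$ in $X$ depends only on $x$ and the orders and $P_N$-cosets of the $t-c_i(x)$. Partition $X$ according to the first $j$ for which $|t-c_j(x)|$ is minimal. On such a part, all these data are determined by $x$ and the order and $P_{N'}$-coset of $t-c_j(x)$, for a suitable multiple $N'$ of $N$. So $X$ is a finite disjoint union of sets
\[\{(x,t)\mid\ord(t-c_j(x))\in S_x,\ \ t-c_j(x)\in\lambda P_{N'}\},\]
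where $(S_x)$ is an $\M$-definable family. By Fact \ref{fact:denef} we can enlarge $N'$ so that $S_x$ meets each residue class modulo $N'$ in a uniformly bounded number of maximal intervals of that class. Their endpoints are $\M$-definable functions of $x$, which gives the cells.
\end{proof}

The key point is that parameters from the value group do not produce new centers.

\begin{lemma}\label{lem:gamma}
Let $\M$ be proper and admit cell decomposition, and let $A=\dcl_\M(x)$. If $t\approx_At'$, then $t$ and $t'$ have the same $\M$-type over $A\cup\Gamma$.
\end{lemma}
\begin{proof}
Assume $t\neq t'$. Put $B_q=t+\pi^{-q}(t-t')R$, and write $B=\bigcup_{q\in\N}B_q=t+I$. The group $I$ is an $R$-module closed under division by $\pi$, and $t\approx_At'$ says exactly that $A\cap B=\emptyset$. We show that for each $\gamma\in\Gamma$ there is $y$ with $\ord y=\gamma$ and $\dcl_\M(x,y)\cap B=\emptyset$. Iterating this and applying Lemma \ref{lem:crit} proves the lemma.

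We may assume $\gamma\notin\ord A$. Let $k$ be the field attached to $x$ in Proposition \ref{prop:dcl}. By that proposition, if $\ord y=\gamma$, the elements of $\dcl_\M(x,y)$ have one of the following forms, with $a\in A$:
\begin{itemize}
\item[(i)] $a+\lambda y$ with $\lambda\in K$, if $\M_0=\Laff$ or $y$ is unbounded;
\item[(ii)] $a+g(y)$ with $g:\KK\to\OO$ semi-algebraic over $k$, otherwise.
\end{itemize}
Suppose that for every such $y$ one of these elements lies in $B$. By saturation, finitely many of the functions and a single $B_q$ suffice. This covers $\{\ord y=\gamma\}$ by finitely many semi-algebraic sets. By Denef's theorem, one of them contains a nonempty set $Q=\{y\in\mu P_N\mid\ord y=\gamma\}$ with $\mu\in K^\times$: take a small enough neighbourhood of a point that is not $\approx$ to any of the finitely many centers. Fix $y_0\in Q$.

In case (i), $Q$ contains $y_0(1+\pi^j)$ for large $j$. Hence $\lambda y_0\in I$ and $a\in B$, a contradiction.

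In case (ii), the set $g(Q)\subseteq B_q-a$ is nonempty and semi-algebraic over $k\cup\{\gamma\}$. If $k$ missed $B-a$, all points of $B-a$ would be $\approx_k$-equivalent. Fact \ref{fact:denef} would then give $g(Q)\supseteq B-a$, which is false. So there is $e\in k\cap(B-a)$. If $e$ is bounded, then $a+e\in A\cap B$. If not, then $e-g(y_0)\in I$ is unbounded, so $I\supseteq\OO$ and $a\in B$. Both are contradictions.
\end{proof}

\begin{proposition}\label{prop:prep}
If $\M$ is proper and admits cell decomposition, then every $\M$-definable subset of $K^n\times\Gamma_K^l$ is prepared by $\M_0$-terms.
\end{proposition}
\begin{proof}
Suppose that $x,x'\in\KK^n$ satisfy $f(x)\approx f(x')$ for all $\M_0$-terms $f$. By compactness it suffices to show that they have the same $\M$-type over $\Gamma$.

First let $\M_0=\Lstar$. We check that $f(x)\approx f(x')$ also holds for each $f$ of the form \eqref{eq:fun} that is defined at $x$. In common linear coordinates, $x=(c,b)$ and $x'=(c',b')$ with $c,c'$ free and $b,b'\in R^k$, and $f=\lambda\cdot c+g(b)$ with $g$ bounded. If $\lambda\neq0$, then $f(x)\approx\lambda\cdot c\approx\lambda\cdot c'\approx f(x')$. If $\lambda=0$, note that polynomials in $b$ are given by terms. By Fact \ref{fact:denef}, $b$ and $b'$ have the same $\Lring$-type over $\Gamma$, so $g(b)\approx g(b')$.

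Now use induction on $n$. Write $x=(\bar x,t)$ and $x'=(\bar x',t')$, put $A=\dcl_\M(\bar x)$, and let $\gamma$ be a tuple from $\Gamma$. By induction, some $\M$-automorphism $\rho$ sends $\bar x'$ to $\bar x$ while fixing $\gamma$ and all $\ord(t-a)$ with $a\in A$. Each $a\in A$ is $f(\bar x)$ for an $f$ as in Theorem \ref{thm:fun}, and $t-f(\bar x)\approx t'-f(\bar x')$. Hence $\rho t'\approx_At$, and Lemma \ref{lem:gamma} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}(1)]
Let $\M$ be proper with cell decomposition, and let $\Sigma$ consist of its definable subsets of powers of $\Gamma_K$. These are Presburger sets. By Proposition \ref{prop:prep}, every $\M$-definable set is quantifier-free definable in $\M_0(\Sigma)$.

Conversely, $\Lring$ admits cell decomposition by Denef's theorem. Let $\M=\Lm(\Sigma)$, with $\Lm$ equal to $\Laff$ or $\Lstar$. By Fact \ref{fact:lee}, Lemma \ref{lem:gamma} and Proposition \ref{prop:prep} apply to $\Lm$. By Lemma \ref{lem:enrich}, every $\M$-definable set is prepared by $\Lm$-terms. If $t\approx_At'$ with $A=\dcl_\M(x)$, then Lemma \ref{lem:gamma} for $\Lm$ gives $f(x,t)\approx f(x,t')$ for every $\Lm$-term $f$. So $t$ and $t'$ have the same $\M$-type over $x$, and Lemma \ref{lem:crit} finishes the proof.
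\end{proof}

\begin{example}\label{ex}
For rational $0<\alpha<1$, consider the invariant set
\[X_\alpha=\{(u,y)\mid u\in R\setminus\{0\},\ |y-1/u|\leqslant|u|^{-\alpha}\}.\]
No proper $\M$ defining $X_\alpha$ admits cell decomposition; in particular $\Lmax$ does not. Indeed, take a copy of $K\langle t\rangle$ in $\KK$ and a rational $\beta\in(\alpha,1)$. Then $A=\dcl_\M(t)\subseteq\OO$, so $t^{-1}\approx_At^{-1}+t^{-\beta}$. But the fiber of $X_\alpha$ over $t$ separates these points.

Moreover, the structures $\Lstar\cup\{X_\alpha\mid\alpha>r\}$, for real $0<r<1$, are pairwise distinct. To see this, fix a rational $\beta\in(0,1)$ and define $\sigma y=y+y_{-1}t^{-\beta}$ on $K\langle t\rangle$, where $y_{-1}$ is the coefficient of $t^{-1}$ in $y$. This is an $\Lstar$-automorphism. If $(u,y)\in X_\alpha$ and $y_{-1}\neq0$, then $u$ has $t$-order at least $1$, so $\sigma^{\pm1}$ preserve $X_\alpha$ for $\alpha>\beta$. For $\alpha<\beta$, the map $\sigma$ moves $(t,t^{-1})$ out of $X_\alpha$.
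\end{example}

\subsection{Definable Skolem functions}
\begin{proof}[Proof of Theorem \ref{thm:cell}(2)]
The three structures have both properties, by Fact \ref{fact:lee} and \cite{den86,vdd}. Let $\M$ be proper and have one of the two properties, and let $X\subseteq K^{n+1}$ be $\M$-definable. There is a finite $\M$-definable partition of $K^n$ such that, over each part,
\[X_x=\{t\mid\psi(f(x),t)\},\]
with $\psi$ an $\Laff$-formula and $f$ an $\M$-definable map. This is immediate from strong cell decomposition. With Skolem functions we argue as in \cite{mou,leeweak}: Denef's theorem provides finitely many formulas $\psi$ that describe all fibers, and Skolem functions choose the parameters.

By Theorem \ref{thm:fun} we can refine the partition so that $f$ agrees with an $\M_0$-definable map on each part. By induction on $n$, the parts are $\M_0$-definable, and hence so is $X$. Thus $\M=\M_0$.
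\end{proof}

\section{Semibounded sets: comparison with the real case}\label{sec:real}

A real semi-algebraic set is semibounded exactly when all plane curves definable from it and the linear structure are semilinear outside a bounded set \cite{pet92,pet93}. Leenknegt \cite{lee} observed that this fails $p$-adically. She proved that semibounded sets have the following stronger property, and conjectured that it characterizes them:
\begin{itemize}
\item[($*$)] every subset of $K^2$ definable in $\Laff\cup\{X\}$ is semi-affine outside a bounded set.
\end{itemize}

\begin{theorem}
If $\Gamma_K=\Z$, every semi-algebraic set $X$ with property $(*)$ is $\Lstar$-definable. If $\Gamma_K\neq\Z$, there is a counterexample $X\subseteq K^3$.
\end{theorem}
\begin{proof}
Suppose that $\Gamma_K=\Z$ and that $X$ satisfies $(*)$. Put $\M=\Laff\cup\{X\}$, and $s(x)=\max(0,-\ord x_1,\dots,-\ord x_n)$ for $x\in K^n$. Call $\nu:D\subseteq K^n\to\N$ definable if $\{(x,y)\mid\ord y=-\nu(x)\}$ is $\M$-definable. We claim that then $\nu\leqslant s+C$ for some constant $C$.

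For $n=1$, property $(*)$ and quantifier elimination for $\Laff$ give $C$ and $N$ such that, where $s(y)>s(x)+C$, membership in this plane set depends only on $x$ and $yP_N$. Its fibers are bounded, so they miss that region. For $n>1$, induction shows that $\nu$ is bounded on $\{x\in D\mid s(x)=s(x_i)\}$ once $x_i$ is fixed. The maximum is a definable function of $x_i$, and the case $n=1$ applies to it. This proves the claim.

We show by induction on $n$ that every $\M$-definable $Y\subseteq K^n$ is $\Lstar$-definable. By Macintyre's theorem there is $N$ with the following property. For all $g\in\mathrm{GL}_n(K)$ and $x\in K^{n-1}$ there is a least $\nu_g(x)\in\N$ such that, for $s(y)>\nu_g(x)$, the truth of $g(x,y)\in Y$ depends only on $yP_N$. By the claim, each $g$ has a constant $C$ with $\nu_g\leqslant s+C$. On the region $\{(x,y)\mid s(y)>s(x)+C\}$, the set $g^{-1}Y$ is then a finite union of products $Y'\times\lambda P_N$ with $Y'$ $\M$-definable. By induction it is $\Lstar$-definable there.

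It remains to cover the complement of a bounded set by the images of these regions under finitely many $g$. If $K$ is locally compact, this follows from compactness of $\mathbb P^{n-1}(K)$. In general, the completion of $K$ is a locally compact elementary extension. The statement that every $g$ has such a $C$ passes to the completion, and the existence of a cover by a given number of pairs $(g,C)$ passes back to $K$.

Now suppose that $\gamma_0\in\Gamma_K$ exceeds every integer. Put
\[S_0=\{(\alpha,\beta,\gamma)\mid\beta=\alpha+\gamma,\ 0\leqslant\gamma\leqslant\gamma_0\},\qquad X=\ord^{-1}(S_0).\]
Take $x\in\KK$ unbounded and $y$ with $\ord y-\ord x\in[0,\gamma_0]\setminus\Gamma_K$. Then $(x,y)$ is free, so all bounded elements of $\dcl_{\Lstar}(x,y)$ lie in $K$. None of them has order $\ord y-\ord x$. Since $\Lstar$ has Skolem functions, $X$ is not $\Lstar$-definable.

To check $(*)$, let $\Gamma'$ be the structure on $\Gamma$ generated by $S_0$ and the $\Laff$-definable sets, and let $H$ be the convex hull of $\Gamma_K$. Consider the increasing bijections $\phi$ between finite unions of cosets of $H$ that are the identity on $H$ and translate each coset by an element of $\bigcap_nn\Gamma$. They form a back-and-forth system, because $\Gamma/H$ is densely ordered without endpoints and each coset realizes every congruence type. They clearly preserve $S_0$. They also preserve the $\Laff$-definable sets. Indeed, lift values $\beta_i$ that are distinct and nonzero modulo $\Gamma_K$ to elements $y_i$, and the $\phi(\beta_i)$ to elements $y_i'$ in the same cosets of all $P_n$. Each affine form in the $y_i$ is $\approx$ to its dominant term, so $(y_i)$ and $(y_i')$ have the same quantifier-free $\Laff$-type. Hence the maps $\phi$ are elementary in $\Gamma'$.

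Let $z,z'\in\KK^2\setminus\OO^2$ have the same $\Laff$-type. The orders of the nonzero values of affine forms at $z$ lie in at most three cosets of $\Gamma_K$, represented by orders $0,\alpha,\beta$ of such values, with $\alpha<H$. Let $\alpha',\beta'$ be the corresponding orders at $z'$. If $\beta\notin H\cup(\alpha+H)$, some $\phi$ sends $(\alpha,\beta)$ to $(\alpha',\beta')$. Otherwise $\beta$ or $\beta-\alpha$ lies in $H$, and it has the same Presburger type over $\Gamma_K$ as its primed counterpart. We match these two by an automorphism of $\Gamma$ over $\Gamma_K$, and then match $\alpha$ with $\alpha'$ by some $\phi$. In both cases $(\alpha,\beta)$ and $(\alpha',\beta')$ have the same type in $\Gamma'$. By Proposition \ref{prop:prep} and Lemma \ref{lem:enrich}, $z$ and $z'$ have the same type in $\Laff\cup\{X\}$. Compactness now gives $(*)$.
\end{proof}

\end{document}
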